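# Quickest Change Detection Between Two Unknown Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source emits copies of a quantum state $\rho$ and, after an unknown time, copies of a state $\sigma$. Existing optimal detectors for this change require knowledge of $\rho$. We solve the problem when neither state is known. The unknown state is treated as a nuisance parameter, and its likelihood is maximized in the denominator of a window-limited likelihood ratio operator. With average run length at least $\gamma$, one detector has mean delay $\log\gamma/D(\sigma\|\rho)+O(\log\log\gamma)$ for every pair of finite-dimensional states with finite relative entropy, uniformly over change points beyond $(\log\gamma)^2$. A lower bound matches this up to $O(\log\log\gamma)$. The previous remainder was $o(\log\gamma)$, even for known states. Under a false alarm probability constraint, we also find the optimal first-order delay for early changes, which is determined by a Holevo information. The first-order results hold for arbitrary states on a separable Hilbert space.

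## I. Introduction

In quickest change detection (QCD), an observer watches a sequence whose law changes at an unknown time, and must react quickly while raising few false alarms. In the quantum version, the sequence consists of quantum systems, such as the outputs of a photon source or of a state preparation circuit. The observer must then choose the measurements as well as the stopping rule, and each measurement can disturb the evidence needed later.

For known classical distributions, Page's CuSum test [1] is asymptotically optimal under the criteria of Lorden [2] and Pollak [3]; see Lai [4]. Fanizza, Hirche and Calsamiglia [5] obtained the quantum counterpart. For a change from $\rho$ to $\sigma$ and a mean time $\gamma$ to false alarm, the optimal delay is $(1+o(1))\log\gamma/D(\sigma\|\rho)$. Grootveld et al. [6] attained this rate with $\sigma$ unknown, and John, Gagatsos and Bash [7] treated known states in infinite dimension. The detectors of [5], [6] apply Hayashi's block measurement [8], which is built from the eigenbasis of $\rho$.

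An uncalibrated source does not supply this eigenbasis. The observer then has to learn $\rho$ from the stream being monitored, without knowing which copies precede the change. To our knowledge, the optimal delay in this setting has remained open.

We determine it using an idea of Lau and Tay [9], who studied classical QCD under a nuisance change. They maximize the likelihood over the nuisance in the denominator of their statistic and use fixed probability densities in the numerator. The statistic is then dominated by true likelihood ratios under every no-change hypothesis, which controls false alarms. They also show that the maximization does not reduce the relevant growth rate, and that a finite window suffices. Here the nuisance is the unknown state, and the maximized likelihood becomes an operator.

### A. Related Work

Earlier work falls into three groups. The first is sequential quantum detection. Besides [5]–[7], it includes [10], which detects changes in the expectations of observables from single-copy measurements. The second concerns unknown states and a fixed sample size: change point location for pure states [11], [12], and two-sample testing [13]. The third is classical QCD with both laws unknown, where first-order optimal rules for late changes were recently given in [14], [15]. For commuting states, the information quantity in our early-change result is Gutman's generalized Jensen–Shannon divergence [16].

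We use several known tools. Maximizing only the denominator is also the basis of universal inference [17]. Our likelihood operator is a variant of Hayashi's universal state [18] and rests on the estimates for Young diagrams in [19]. We use the Nussbaum–Szkoła distributions [20], a converse argument of Li [21], and a relative entropy recursion familiar from sequential quantum testing [22]. Merging tests through operator monotonicity is in the spirit of the decoder of Beigi and Tomamichel [23].

### B. Our Contributions

1. We construct a detector that knows neither state and combines the noncommuting tests for all candidate change points.
2. Under a false alarm probability constraint, we determine the optimal first-order delay for both early and late changes (Theorem 2).
3. Under an average run length (ARL) constraint, we determine the optimal mean delay up to $O(\log\log\gamma)$ (Theorem 3). This also sharpens [5], [6] in their own setting (Corollary 1).
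4. We extend the first-order results to infinite dimension, with no condition on the states (Theorem 4).

Section II formulates the problem. Section III presents the detectors and their optimality, Section IV treats infinite dimension, and Section V concludes. The longer proofs are in the appendices.

*Notations:* Logarithms are natural unless a base is shown. We write $H$ for the Shannon or von Neumann entropy, $D(X\|Y)=\operatorname{Tr}X(\log X-\log Y)$ for the relative entropy of positive operators, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. An operator on some of the copies is extended by the identity to the others. Constants in $O(\cdot)$ depend only on the dimension and the two states.

## II. Problem Formulation

Let $\mathcal H$ have dimension $d<\infty$, and let $\rho\ne\sigma$ be states on $\mathcal H$. The source emits independent copies. Copy $t$ is in state $\rho$ if $t\le\nu$ and in state $\sigma$ if $t>\nu$. We write $\mathbb P_\nu,\mathbb E_\nu$ for this model, and $\mathbb P^\tau,\mathbb E^\tau$ when every copy is in state $\tau$.

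At each time, a detector applies an arbitrary quantum instrument to its memory and the new copy, and either continues or raises an alarm. Its alarm time $T$ satisfies $\mathbb P(T>t)=\operatorname{Tr}[\Theta E_t]$, where $\Theta$ is the state of the first $t$ copies. The *survival operators* $E_t$ obey

$$E_0=1,\qquad 0\le E_t\le E_{t-1}\otimes I. \tag{1}$$

Conversely, every sequence satisfying (1) comes from a detector. Indeed, (1) gives a contraction $K_t$ with $E_t^{1/2}=K_t(E_{t-1}\otimes I)^{1/2}$. Store all copies, and use the Kraus operators $K_t$ for "continue" and $(I-K_t^\dagger K_t)^{1/2}$ for "stop". Then $K_t\cdots K_1=E_t^{1/2}$. We call this the *canonical realization*.

False alarms must be controlled for every state. We use

$$\mathrm{PFA}(T)=\sup_\tau\mathbb P^\tau(T<\infty),\qquad \mathrm{ARL}(T)=\inf_\tau\mathbb E^\tau[T].$$

Under a PFA constraint the mean delay can be infinite, so we study the delay in probability, as in [14]. Under an ARL constraint we use Pollak's conditional delay

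$$\mathrm{CADD}_\nu(T)=\mathbb E_\nu[T-\nu\mid T>\nu].$$

Very early changes must be excluded. If $\sigma\le C\rho$, then $\mathbb P_\nu(T>t)\ge C^{-\nu}\mathbb P^\sigma(T>t)$. Hence $\mathrm{ARL}(T)\ge\gamma$ forces

$$\mathrm{CADD}_\nu(T)\ge C^{-\nu}(\gamma-\nu).$$

A logarithmic delay therefore needs at least of order $\log\gamma$ pre-change copies. We seek one detector with $\mathrm{ARL}\ge\gamma$ that minimizes $\sup_{\nu\ge\nu_0}\mathrm{CADD}_\nu$ asymptotically for all pairs $(\rho,\sigma)$.

## III. Test Statistic for QCD with Unknown States

By Schur–Weyl duality, $\mathcal H^{\otimes n}=\bigoplus_\lambda\mathcal U_\lambda\otimes\mathcal V_\lambda$. Here $\lambda$ ranges over partitions of $n$ with at most $d$ parts, and $\mathcal U_\lambda,\mathcal V_\lambda$ are irreducible representations of the unitary and symmetric groups. Let $\Pi_\lambda$ project onto the summand $\lambda$. Define the *maximized likelihood operator* and its trace by

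$$M_n=\sum_\lambda e^{-nH(\lambda/n)}\,\Pi_\lambda,\qquad v_n=\operatorname{Tr}M_n .$$

**Lemma 1.** *The operator $M_n$ is a linear combination of permutations of the $n$ copies, and commutes with all such permutations. Moreover, $\tau^{\otimes n}\le M_n$ for every state $\tau$, and $v_n\le(n+1)^{d^2}$.*

*Proof:* The first claim holds for each $\Pi_\lambda$. We use the following standard facts [18], [19]: the weights $\mu$ of $\mathcal U_\lambda$ are majorized by $\lambda$, $\dim\mathcal U_\lambda\le(n+1)^{d(d-1)/2}$, and $\dim\mathcal V_\lambda\le n!/\prod_i\lambda_i!\le e^{nH(\lambda/n)}$.

If $t_1\ge\dots\ge t_d$ are the eigenvalues of $\tau$, the eigenvalues of $\tau^{\otimes n}$ on the summand $\lambda$ are of the form

$$\prod_it_i^{\mu_i}\le\prod_it_i^{\lambda_i}\le e^{-nH(\lambda/n)}.$$

The trace bound follows because there are at most $(n+1)^{d-1}$ partitions. ∎

For $m$ copies before a candidate change and $n$ copies after it, put $N=m+n$ and

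$$W_{m,n}=\frac{M_m\otimes M_n}{v_mv_n},\qquad \Lambda_{m,n}=W_{m,n}\,M_N^{-1}.$$

The two factors commute by Lemma 1, so $\Lambda_{m,n}>0$. As in [9], the numerator is normalized and the denominator dominates every no-change hypothesis. Therefore

$$\operatorname{Tr}[\tau^{\otimes N}\Lambda_{m,n}]\le\operatorname{Tr}W_{m,n}=1\quad\text{for every state }\tau. \tag{2}$$

Let $\Lambda^{(k,n)}$ denote $\Lambda_{m,n}$ acting on copies $k-m+1,\dots,k+n$, with the window

$$m=\min\{k,n^2\}.$$

These operators do not commute for different $(k,n)$, so they cannot simply be measured in turn. We combine them inside an operator inverse instead. The weights

$$w_k=\frac1{\log_2(k+1)}-\frac1{\log_2(k+2)},\qquad u_n=\frac1{n(n+1)}\qquad(k,n\ge1)$$

each sum to one, and $\log(1/w_k)\le\log k+2\log\log(k+2)+O(1)$. For $0<\alpha<1$, set

$$E_t=\Big(I+\alpha\sum_{k+n\le t}w_ku_n\Lambda^{(k,n)}\Big)^{-1}. \tag{3}$$

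Inversion reverses the operator order, so (1) holds. Let $T_\alpha$ be the resulting detector, and let

$$f(k,n)=\mathbb P_k(T_\alpha>k+n).$$

Finally, let $G_{m,n}$ be the outcome of measuring $\log\Lambda_{m,n}$ on $\rho^{\otimes m}\otimes\sigma^{\otimes n}$.

**Lemma 2.** *We have $\mathrm{PFA}(T_\alpha)\le\alpha$. For $k,n\ge1$, $z>0$ and $m=\min\{k,n^2\}$,*

$$f(k,n)\le\mathbb P(G_{m,n}<a+z)+e^{-z},\qquad a=\log\frac1{\alpha w_ku_n}. \tag{4}$$

*Proof:* The first claim follows from (2) and the inequality $I-(I+A)^{-1}\le A$ for $A\ge0$. Dropping all terms but one in (3) gives $E_{k+n}\le(I+e^{-a}\Lambda^{(k,n)})^{-1}$. Hence $f(k,n)\le\mathbb E[(1+e^{G_{m,n}-a})^{-1}]$, which implies (4). ∎

The bound (4) refers to a single test on undisturbed copies, although the detector has been measuring throughout.

### A. Log Likelihood Ratio Growth Rates

Let $\omega=\sum_i\omega_i|i\rangle\langle i|$ and $\tau=\sum_jt_j|j'\rangle\langle j'|$ be states with $\operatorname{supp}\omega\subseteq\operatorname{supp}\tau$. The Nussbaum–Szkoła variable $Z(\omega,\tau)$ equals $\log(\omega_i/t_j)$ with probability $\omega_i|\langle i|j'\rangle|^2$. It satisfies

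$$\mathbb EZ(\omega,\tau)=D(\omega\|\tau),\qquad \mathbb Ee^{-sZ(\omega,\tau)}=\operatorname{Tr}\omega^{1-s}\tau^s\quad(0<s<1).$$

Let $S^\tau_{m,n}$ be the sum of $m$ copies of $Z(\rho,\tau)$ and $n$ copies of $Z(\sigma,\tau)$, all independent. The next result compares our statistic with this classical sum.

**Proposition 1.** *For $x\in\mathbb R$ and $y>0$,*

$$\mathbb P(G_{m,n}<x)\le\mathbb P\big(S^\tau_{m,n}<x+y+\log(v_mv_n)\big)+\varepsilon$$

*in each of the following cases:*

(i) *$\tau=(m\rho+n\sigma)/N$ and $\varepsilon=(N+1)v_Ne^{-y}$.*

(ii) *$D(\sigma\|\rho)<\infty$, $\tau=\rho$ and $\varepsilon=(v_Ne^{\xi n^2/N-y})^{1/2}$, where $\xi=\operatorname{Tr}[\sigma^2\rho^{-1}]-1\ge0$ and the inverse is taken on the support.*

*Proof:* See Appendix A.

For $c,x>0$, let $\tau_{c,x}=(c\rho+x\sigma)/(c+x)$ and define the unnormalized Holevo information

$$\chi(c,x)=cD(\rho\|\tau_{c,x})+xD(\sigma\|\tau_{c,x})=(c+x)H(\tau_{c,x})-cH(\rho)-xH(\sigma).$$

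Also set $\tau_{\infty,x}=\rho$ and $\chi(\infty,x)=xD(\sigma\|\rho)$. In all cases $\chi(c,x)=x\chi(c/x,1)$.

**Theorem 1.** *Suppose that $n\to\infty$, $m\le n^2$ and $m/n\to\kappa\in(0,\infty]$. Then $\mathbb P(G_{m,n}<xn)\to0$ for every $x<\chi(\kappa,1)$.*

*Proof:* See Appendix B.

The statistic depends only on three Young diagrams, so it needs no reference frame. It still detects a change that merely rotates the state, because the pooled state then has larger entropy.

### B. Asymptotic Optimality under a PFA Constraint

**Theorem 2.** *Fix $x>0$. Let $(\alpha,\nu)$ vary along a sequence with*

$$\beta=\log(\nu/\alpha)\to\infty,\qquad \nu/\beta\to c\in(0,\infty].$$

(i) *If $\chi(c,x)>1$, then $\mathbb P_\nu(T_\alpha>\nu+x\beta)\to0$.*

(ii) *If $\chi(c,x)<1$ and $\log\nu=o(\beta)$, then $\mathbb P_\nu(T\le\nu+x\beta)\to0$ for any detectors with $\mathrm{PFA}(T)\le\alpha$. The condition on $\log\nu$ is automatic when $c<\infty$.*

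(iii) *If $c=\infty$ and $\chi(\infty,x)<1$, then any detectors with $\mathbb P^\rho(T<\infty)\le\alpha$ satisfy*

$$\frac1\nu\sum_{k=\nu}^{2\nu-1}\mathbb P_k(k<T\le k+x\beta)\to0 .$$

*Proof:* See Appendix C.

For late changes, the optimal delay is thus $\log(\nu/\alpha)/D(\sigma\|\rho)$, and knowing both states does not improve it. The average in (iii) is needed because a detector can spend its whole false alarm budget near one time.

For early changes, the optimal delay is $x\beta$, where $\chi(c,x)=1$. Since $\chi(c,x)=\min_\tau[cD(\rho\|\tau)+xD(\sigma\|\tau)]$, the function $\chi(c,\cdot)$ increases strictly, with limit $cD(\rho\|\sigma)$. A delay of order $\beta$ is therefore possible exactly when $cD(\rho\|\sigma)>1$.

### C. Asymptotic Optimality under an ARL Constraint

To handle change points far beyond $\gamma$, we restart $T_\alpha$ periodically and give each new run a reference sample. Put

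$$b=\log\gamma,\qquad r=\lceil b^2\rceil,\qquad L=r^2,\qquad \alpha=\frac L{8\gamma}. \tag{5}$$

We assume throughout that $\gamma$ is large enough that $r\ge4$ and $L\le\gamma$. The detector $\widehat T_\gamma$ operates as follows.

1. Draw $U$ uniformly from $\{1,\dots,L\}$. Set $e_0=0$ and $e_j=U+jL$ for $j\ge1$.
2. Send the copies with times in $(e_{j-1},e_j]$ to run $j$, except those in $(e_j-2r,e_j-r]$, which go to run $j+1$.
3. Each run applies $T_\alpha$ to the copies it receives, in order of arrival.
4. Stop when a run raises an alarm or when an independent clock rings. The clock rings at each time with probability $1/(8\gamma)$.

This detector depends only on $d$ and $\gamma$, and stores $O(\log^4\gamma)$ copies. For the analysis, write

$$D=D(\sigma\|\rho),\qquad h=\|\sqrt\rho-\sqrt\sigma\|_2^2,\qquad n_1=\lceil12b/h\rceil.$$

**Proposition 2.** *With the parameters (5), the following hold for large $\gamma$, uniformly over $n_1\le k\le2L$.*

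(i) *$f(k,n_1)\le3/\gamma$.*

(ii) *If $D<\infty$, then $\sum_{n=0}^{n_1-1}f(k,n)\le b/D+O(\log b+b^2/k)$.*

(iii) *If $D=\infty$, this sum is $o(b)$ whenever $k/b\to\infty$.*

*Proof:* See Appendix D.

The lower bound applies even to detectors that know both states.

**Proposition 3.** *Let $D<\infty$, $\mathbb E^\rho[T]\ge\gamma>\nu_0$, and $\delta=\sup_{\nu\ge\nu_0}\mathrm{CADD}_\nu(T)$, where the supremum is over $\nu$ with $\mathbb P^\rho(T>\nu)>0$. Then*

$$\delta D+\log(e\delta)\ge\log(\gamma-\nu_0).$$

*Proof:* See Appendix E.

**Theorem 3.** *We have $\mathrm{ARL}(\widehat T_\gamma)\ge9\gamma/8$. If $D<\infty$, then for large $\gamma$ and every $\nu_0\ge n_1$,*

$$\sup_{\nu\ge\nu_0}\mathrm{CADD}_\nu(\widehat T_\gamma)\le\frac{\log\gamma}{D(\sigma\|\rho)}+O\Big(\log\log\gamma+\frac{\log^2\gamma}{\nu_0}\Big).$$

*In particular, for $\log^2\gamma\le\nu_0\le\gamma/2$,*

$$\inf_{T:\,\mathrm{ARL}(T)\ge\gamma}\ \sup_{\nu\ge\nu_0}\mathrm{CADD}_\nu(T)=\frac{\log\gamma}{D(\sigma\|\rho)}+O(\log\log\gamma), \tag{6}$$

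*and $\widehat T_\gamma$ attains (6) for all such pairs of states at once. If $D=\infty$ and $\nu_0/\log\gamma\to\infty$, its delay is $o(\log\gamma)$.*

*Proof:* See Appendix F.

**Corollary 1.** *Suppose that $\rho$ is known, that only $\mathbb E^\rho[T]\ge\gamma$ is required, and that $D<\infty$. Then (6) holds with $\nu_0=0$, and is attained without knowledge of $\sigma$.*

*Proof:* Before monitoring, feed $r$ self-prepared copies of $\rho$ to $\widehat T_\gamma$, and start afresh if it raises an alarm on them. The resulting detector has mean run length at least $9\gamma/8-r\ge\gamma$. Its conditional delay at $\nu$ is $\mathrm{CADD}_{\nu+r}(\widehat T_\gamma)$. Apply Theorem 3 and Proposition 3. ∎

The papers [5], [6] use a Lorden-type delay, which also conditions on the pre-change measurement record. It is never smaller than Pollak's delay. The two coincide in the canonical realization, where every outcome before the alarm is "continue". Corollary 1 therefore holds for their criterion too.

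## IV. Sources of Infinite Dimension

Now let $\mathcal H$ be separable, with a fixed orthonormal basis. Let $P_\ell$ project onto the first $\ell$ basis vectors, and define the channel

$$\Phi_\ell(\tau)=P_\ell\tau P_\ell\oplus\operatorname{Tr}[(I-P_\ell)\tau]$$

into dimension $\ell+1$. In the definitions of $T_\alpha$ and $\widehat T_\gamma$, replace $\Lambda_{m,n}$ by

$$\sum_{\ell=1}^nu_\ell\,(\Phi_\ell^\dagger)^{\otimes N}\big(\Lambda^{[\ell+1]}_{m,n}\big),$$

where the superscript gives the dimension in which the statistic is built. We define $\chi$ by its relative entropy expression.

**Theorem 4.** *For arbitrary states $\rho\neq\sigma$ on $\mathcal H$, the modified detectors satisfy $\mathrm{PFA}(T_\alpha)\le\alpha$ and $\mathrm{ARL}(\widehat T_\gamma)\ge\gamma$. Theorem 2 and Proposition 3 remain valid. If $\nu_0/\log\gamma\to\infty$, then*

$$\limsup_{\gamma\to\infty}\ \sup_{\nu\ge\nu_0}\frac{\mathrm{CADD}_\nu(\widehat T_\gamma)}{\log\gamma}\le\frac1{D(\sigma\|\rho)} .$$

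*Proof:* Applying (2) to each $\Phi_\ell(\tau)$ shows that the new statistic satisfies (2). The false alarm bounds follow as before.

Choi's inequality [24] states that $\Psi(A)^{-1}\le\Psi(A^{-1})$ for a unital positive map $\Psi$ and invertible $A>0$. Keep a single $\ell\le n$ in (3) and apply this with $\Psi=(\Phi_\ell^\dagger)^{\otimes N}$. We obtain (4) for the states $\Phi_\ell(\rho),\Phi_\ell(\sigma)$, with $\alpha$ replaced by $\alpha u_\ell$.

For fixed $\ell$, this changes the threshold by a constant, and the terms with $n<\ell$ add at most $\ell$ to the mean delay. All our delay upper bounds therefore hold with the compressed states. Viewed on $\mathcal H\oplus\mathbb C$, $\Phi_\ell(\tau)\to\tau$ in trace norm. Lower semicontinuity of relative entropy [25] now gives the claimed upper bounds as $\ell\to\infty$.

The converses in Appendices C and E use only the law of large numbers for variables with finite mean, additivity, and data processing. These hold in separable spaces [25]. ∎

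## V. Discussions and Conclusions

We have found the optimal first-order delay for a change between two unknown quantum states. In finite dimension, once $\log^2\gamma$ pre-change copies have been seen, ignorance of both states costs at most $O(\log\log\gamma)$ further copies. For early changes under a PFA constraint, the cost is of first order and is determined by the Holevo information.

We have not determined the coefficient of $\log\log\gamma$ in (6). Our detectors also use collective measurements and quantum memory, and we make no claim about their gate complexity. A further problem is a change between two unknown channels, where the probe states must be learned as well.

## Appendix A: Proof of Proposition 1

Write $\Theta=\rho^{\otimes m}\otimes\sigma^{\otimes n}$, $W=W_{m,n}$, $M=M_N$ and $Y=\tau^{\otimes N}$. By Lemma 1, the operators $W,M,Y$ commute, so their outcomes have a joint law in the state $\Theta$. If $G_{m,n}<x$, then $W<e^{x+y}Y$ or $M>e^yY$. We bound the two events separately.

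*The first event.* Let $P_\theta,R_w,Q_\eta$ be the spectral projections of $\Theta,W,Y$. Since $W$ commutes with both $\Theta$ and $Y$,

$$p(\theta,w,\eta)=\theta\operatorname{Tr}[P_\theta R_wQ_\eta]$$

is a probability distribution. Its $(w,\eta)$ marginal is the joint law of the outcomes of $W$ and $Y$. Its $(\theta,\eta)$ marginal is $\theta\operatorname{Tr}[P_\theta Q_\eta]$, under which $\log(\theta/\eta)$ has the law of $S^\tau_{m,n}$.

Lemma 1 gives $\Theta\le v_mv_nW$, so $\theta\le v_mv_nw$ on the support of $p$. Hence

$$\mathbb P(W<e^{x+y}Y)\le\mathbb P\big(S^\tau_{m,n}<x+y+\log(v_mv_n)\big).$$

*The second event.* Let $\Gamma$ be the spectral projection for $M>e^yY$. Then $\operatorname{Tr}[Y\Gamma]\le e^{-y}v_N$. Since $\Gamma$ is permutation invariant, $\operatorname{Tr}[\Theta\Gamma]=\operatorname{Tr}[\bar\Theta\Gamma]$, where $\bar\Theta$ is the average of $\Theta$ over permutations.

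In case (i), expand $Y$ according to the number of factors equal to $\sigma$. This expresses $Y$ as a binomial mixture of symmetrized states. The state $\bar\Theta$ corresponds to the mode $n$, whose weight is at least $1/(N+1)$. Thus $\bar\Theta\le(N+1)Y$, which proves (i).

In case (ii), $\bar\Theta$ is supported in $\operatorname{supp}Y$. By Cauchy–Schwarz,

$$(\operatorname{Tr}[\bar\Theta\Gamma])^2\le\operatorname{Tr}[\bar\Theta Y^{-1}\bar\Theta]\,\operatorname{Tr}[Y\Gamma].$$

Let $J,J'$ be independent uniform $n$-subsets of $\{1,\dots,N\}$, marking the positions of $\sigma$ in the two factors $\bar\Theta$. A position contributes $1+\xi$ to the first trace if it lies in $J\cap J'$, and contributes $1$ otherwise. Any $j$ given positions lie in $J'$ with probability at most $(n/N)^j$. Therefore

$$\operatorname{Tr}[\bar\Theta Y^{-1}\bar\Theta]=\mathbb E(1+\xi)^{|J\cap J'|}\le\sum_{j=0}^n\binom nj\Big(\frac{\xi n}N\Big)^j\le e^{\xi n^2/N},$$

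which proves (ii). ∎

## Appendix B: Proof of Theorem 1

For $0<s<1$, put $\Delta_s(\omega\|\tau)=-s^{-1}\log\operatorname{Tr}\omega^{1-s}\tau^s\in[0,\infty]$. This Petz–Rényi divergence is continuous in $\tau$ and tends to $D(\omega\|\tau)$ as $s\downarrow0$, including when $D(\omega\|\tau)=\infty$. Markov's inequality gives

$$\mathbb P(S^\tau_{m,n}<x')\le\exp\big\{s\,[x'-m\Delta_s(\rho\|\tau)-n\Delta_s(\sigma\|\tau)]\big\}. \tag{7}$$

Take $\tau=\tau_{m,n}$, which converges to $\tau_{\kappa,1}$. Choose $s,\epsilon>0$ so that

$$\kappa\Delta_s(\rho\|\tau_{\kappa,1})+\Delta_s(\sigma\|\tau_{\kappa,1})>x+3\epsilon .$$

If $\kappa=\infty$, omit the first term here and discard the nonnegative quantity $m\Delta_s(\rho\|\tau)$ in (7).

Apply Proposition 1(i) with $y=\epsilon n$. Since $N\le n^2+n$, its error term tends to zero and $\log(v_mv_n)=O(\log n)$. By (7), the remaining probability is at most $e^{-s\epsilon n}$ for large $n$. ∎

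## Appendix C: Proof of Theorem 2

Let $n=\lfloor x\beta\rfloor$.

(i) With $m=\min\{\nu,n^2\}$, we have $m/n\to c/x$. In (4), take $k=\nu$ and $z=\sqrt\beta$. Since $\log\nu\le\beta$, we have $a\le\beta+O(\log\beta)$. Hence

$$\limsup\frac{a+z}n\le\frac1x<\chi(c/x,1),$$

and Theorem 1 gives $f(\nu,n)\to0$.

For the converses, let $\tau=\tau_{c,x}$, and take eigendecompositions

$$\Theta=\rho^{\otimes k}\otimes\sigma^{\otimes n}=\sum_i\theta_i|i\rangle\langle i|,\qquad Y=\tau^{\otimes(k+n)}=\sum_j\eta_j|j'\rangle\langle j'|.$$

For $0\le F\le I$, put $p=\operatorname{Tr}\Theta F$ and $q=\operatorname{Tr}YF$. Write $\langle i|j'\rangle=\langle i|(I-F)|j'\rangle+\langle i|F|j'\rangle$. Apply Minkowski's inequality with weights $\theta_i$ over the pairs with $\theta_i\le e^y\eta_j$. Since $F^2\le F$ and $(I-F)^2\le I-F$, we obtain, as in [21],

$$\mathbb P(S^\tau_{k,n}\le y)^{1/2}\le(1-p)^{1/2}+(e^yq)^{1/2}. \tag{8}$$

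Fix $\chi(c,x)<\zeta<1$ and take $y=\zeta\beta$.

(ii) Take $k=\nu$ and $F=I-E_{\nu+n}$. By the law of large numbers, $S^\tau_{\nu,n}/\beta\to\chi(c,x)$ in probability. For $c=\infty$, this uses $Z(\rho,\rho)=0$. The left side of (8) therefore tends to one. Also $q\le\alpha=\nu e^{-\beta}$, so $e^yq\to0$. Hence $p\to0$.

(iii) Now $\tau=\rho$, so the left side of (8) does not depend on $k$, and it tends to one. Take $F=E_k\otimes I-E_{k+n}$. Then $q=\mathbb P^\rho(k<T\le k+n)$, and these probabilities sum over $k$ to at most $n\alpha$. Let $\bar p$ be the average of $p$ over $\nu\le k<2\nu$. Averaging (8) and using concavity of the square root gives

$$1-o(1)\le(1-\bar p)^{1/2}+\big(ne^{-(1-\zeta)\beta}\big)^{1/2}.$$

Hence $\bar p\to0$. ∎

## Appendix D: Proof of Proposition 2

For $n\le n_1$ and $k\le2L$, we have $a\le b+O(\log b)$ in (4). The quantities $\log N$, $\log v_N$ and $\log(v_mv_n)$ are all $O(\log b)$.

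(i) Let $n=n_1$, so that $m\ge n_1$. Use (4) with $z=b$, and Proposition 1(i) with $y=b+\log((N+1)v_N)$. This gives

$$f(k,n_1)\le\frac2\gamma+\mathbb P\big(S^\tau_{m,n_1}<3b+O(\log b)\big).$$

For any state $\omega$, $\operatorname{Tr}\sqrt\omega\sqrt\tau=1-\tfrac12\|\sqrt\omega-\sqrt\tau\|_2^2$. The triangle inequality gives

$$\|\sqrt\rho-\sqrt\tau\|_2^2+\|\sqrt\sigma-\sqrt\tau\|_2^2\ge h/2.$$

By (7) with $s=1/2$, the last probability is at most $\exp\{3b/2+O(\log b)-n_1h/4\}$. Since $n_1h/4\ge3b$, this is at most $1/\gamma$ for large $\gamma$.

(ii) For $1\le n<n_1$, use (4) with $z=\log n_1$, and Proposition 1(ii) with

$$y=\log v_N+\xi n^2/N+2\log n_1.$$

Note that $n^2/N\le1+n_1^2/k$. We get

$$f(k,n)\le\mathbb P(S_n<x)+2/n_1,$$

where $x=b+O(\log b+b^2/k)$ is positive and does not depend on $n$. Here $S_n$ is a random walk with bounded steps distributed as $Z(\sigma,\rho)$, of mean $D>0$.

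By Wald's identity, the mean time for this walk to reach $[x,\infty)$ is at most $x/D+O(1)$. The expected number of later visits below $x$ is at most $\sum_{n\ge1}\mathbb P(S_n<0)$, which is finite by Hoeffding's inequality. Hence $\sum_{n\ge0}\mathbb P(S_n<x)\le x/D+O(1)$, and (ii) follows.

(iii) Along any sequence with $k/b\to\infty$ and $k\le2L$, we have $\log(k/\alpha)\sim b$. For each $\epsilon>0$, Theorem 2(i) gives $f(k,\lfloor\epsilon b\rfloor)\to0$. Since $f(k,\cdot)$ is nonincreasing and $n_1=O(b)$, the sum is at most $\epsilon b+o(b)$. ∎

## Appendix E: Proof of Proposition 3

Assume $\delta<\infty$, and use the canonical realization. Fix $\nu\ge\nu_0$ with $\mathbb P^\rho(T>\nu)>0$, and put

$$p_j^\nu=\mathbb P_\nu(T=\nu+j\mid T>\nu),\qquad q_j^\nu=\mathbb P^\rho(T=\nu+j\mid T>\nu).$$

Let $X_0=Y_0$ be the state of the memory given $T>\nu$. Let $X_j$ be the subnormalized memory state after $j$ further copies of $\sigma$ without an alarm. Define $Y_j$ in the same way with copies of $\rho$.

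Apply data processing to the channel that keeps the "continue" branch and takes the trace of the "stop" branch. This gives

$$D(X_j\|Y_j)+p_j^\nu\log\frac{p_j^\nu}{q_j^\nu}\le D(X_{j-1}\otimes\sigma\|Y_{j-1}\otimes\rho)=D(X_{j-1}\|Y_{j-1})+D\operatorname{Tr}X_{j-1}.$$

We have $\sum_{j\ge0}\operatorname{Tr}X_j=\mathrm{CADD}_\nu(T)\le\delta$, and $D(X_j\|Y_j)\ge\operatorname{Tr}X_j\log\operatorname{Tr}X_j\to0$. Summing over $j$ therefore yields

$$\sum_{j\ge1}p_j^\nu\log\frac{p_j^\nu}{q_j^\nu}\le\delta D. \tag{9}$$

Now average over $\nu_0\le\nu<\nu_1$ with weights $\mathbb P^\rho(T>\nu)/C$, where $C$ normalizes the weights. Call the averages $\bar p_j$ and $\bar q_j$. Then

$$\bar q_j=\frac1C\sum_\nu\mathbb P^\rho(T=\nu+j)\le\frac1C.$$

The distribution $\bar p$ lives on the positive integers and has mean at most $\delta$. Comparison with a geometric law gives $H(\bar p)\le\log(e\delta)$. By (9) and the log-sum inequality,

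$$\delta D\ge\sum_j\bar p_j\log\frac{\bar p_j}{\bar q_j}\ge\log C-\log(e\delta).$$

Finally, $C\to\mathbb E^\rho(T-\nu_0)^+\ge\gamma-\nu_0$ as $\nu_1\to\infty$. ∎

## Appendix F: Proof of Theorem 3

Write $T=\widehat T_\gamma$. Given $U$, the runs act on disjoint sets of independent copies. The survival probability is thus a product of one factor for each run and one for the clock. Run 1 receives at most $2L$ copies, and every other run receives exactly $L$.

*False alarms.* At most $2+t/L$ runs have started by time $t$. By Lemma 2 and $\alpha\le1/8$, every state $\tau$ satisfies

$$\mathbb P^\tau(T\le t)\le\alpha\Big(2+\frac tL\Big)+\frac t{8\gamma}\le\frac14+\frac t{4\gamma}.$$

Hence $\mathbb E^\tau T\ge\int_0^{3\gamma}\big(\tfrac34-\tfrac t{4\gamma}\big)\,dt=9\gamma/8$.

*The offset given survival.* Fix $\nu\ge n_1$. In $\mathbb P^\rho(T>\nu\mid U=u)$, each run contributes a factor in $[1-\alpha,1]$. All completed runs other than the first contribute the same factor, and their number varies by at most one with $u$. Apart from these, only the first run and at most two unfinished runs contribute.

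The ratio of the survival probabilities for any two offsets is therefore at least $(1-\alpha)^4>1/2$. Thus

$$\mathbb P_\nu(U=u\mid T>\nu)\le2/L. \tag{10}$$

*Delay given the offset.* Take $\gamma$ large enough that $n_1\le r$. Fix $u$, and let $j$ satisfy $e_{j-1}\le\nu<e_j$. There are three cases.

1. If $\nu+n_1\le e_j-2r$, run $j$ receives copies $\nu+1,\dots,\nu+n_1$. Call such an offset *good*.
2. If the offset is not good and $\nu<e_j-r$, run $j$ receives $r$ post-change copies in $(e_j-r,e_j]$, and $e_j\le\nu+3r$.
3. If $\nu\ge e_j-r$, run $j+1$ has $r$ pre-change copies, and receives $n_1$ post-change copies by time $\nu+2r$.

In each case, the selected run sees $k$ copies of $\rho$ followed by copies of $\sigma$, with $\min\{\nu,r\}\le k\le2L$. Its survival factor at time $\nu$ is at least $1-\alpha$, and the factors of the other runs can only decrease with time. If it has received $n$ post-change copies by time $\nu+t$, then

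$$\mathbb P_\nu(T>\nu+t\mid T>\nu,U=u)\le\Big(1-\frac1{8\gamma}\Big)^t\frac{f(k,n)}{1-\alpha}.$$

Sum over $t\ge0$. By Proposition 2(i), the terms after the arrival of $n_1$ post-change copies contribute at most $8\gamma f(k,n_1)/(1-\alpha)=O(1)$. Since also $\alpha n_1\to0$, the conditional mean delay is at most $\sum_{n<n_1}f(k,n)+O(1)$ for a good offset. For any other offset it is at most $3r+O(1)$.

At most $3r$ offsets are not good. By (10), their total contribution is at most $(6r/L)(3r+O(1))=O(1)$. Consequently,

$$\mathrm{CADD}_\nu(T)\le\max_{\min\{\nu,r\}\le k\le2L}\ \sum_{n=0}^{n_1-1}f(k,n)+O(1),$$

uniformly over $\nu\ge n_1$. Proposition 2(ii) and (iii) give the stated upper bounds.

For the lower bound in (6), it suffices to consider $\delta\le b/D$. Then $\log(e\delta)\le\log b+O(1)$, and Proposition 3 with $\nu_0\le\gamma/2$ gives $\delta\ge(b-\log b-O(1))/D$. ∎
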